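\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\HFopt}{\textsf{HF-opt}}
\newcommand{\RHF}{\textsf{RHF}}
\newcommand{\RHGD}{\textsf{RHGD}}
\newcommand{\CHGD}{\textsf{CHGD}}
\newcommand{\AGD}{\textsf{AGD}}

\title{Hamiltonian Descent without Randomization or Averaging:\\ Accelerated Rates via Cantor Integration Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent \emph{Hamiltonian flow for optimization} (\HFopt) lets a particle move without friction in the potential $f$, stops it, and releases it again from the same place. For general convex $f$, accelerated rates have so far required either random stopping times or a jump to an average of the trajectory. We prove that neither is needed. If the particle is stopped on a middle-thirds Cantor pattern fixed in advance, the error at every time $t$ is $O(\exp(-c\sqrt\alpha\,t))$ for smooth $\alpha$-strongly convex functions and $O(1/t^2)$ for smooth convex functions. The same patterns can replace the coin flips in the randomized Hamiltonian gradient descent (\RHGD) of Fu and Wibisono, giving the optimal order of first-order complexity deterministically. We also determine, up to a constant factor, which rates a single schedule can attain for all $\alpha$ at once. Finally, for Poisson resets we improve the exponent $\sqrt{\alpha/5}$ to the sharp value $\sqrt{\alpha/2}$, and the leading factor in the complexity of \RHGD\ from $24\sqrt\kappa$ to $\sqrt{2\kappa}$.
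\end{abstract}

\section{Introduction}

Accelerated gradient descent (\AGD) \citep{nesterov1983} and its continuous-time limit \citep{su2016} lose energy gradually, through friction. Hamiltonian descent conserves energy for a prescribed \emph{integration time} and then discards all kinetic energy at once. The resulting method, \HFopt\ \citep{teel2019}, is the optimization counterpart of Hamiltonian Monte Carlo. Its only parameters are the integration times.

Choosing these times is delicate. Short times give only the rate of gradient descent. Long times are exposed to \emph{resonance}: the particle may be nearly at rest when it is stopped, in which case almost no energy is removed.

Three ways around resonance are known. For quadratic functions, \citet{wang2024} obtains acceleration from deterministic times built from Chebyshev roots. For general convex functions, \citet{fu2025} draw the times at random. Their randomized Hamiltonian flow (\RHF) and its discretization \RHGD\ attain accelerated rates in expectation. More recently, \citet{wang2026} obtained deterministic rates by changing the algorithm, so that each run is followed by a jump to an average of its trajectory. This leaves open the question for the original method:
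\begin{center}
\emph{Can integration times fixed in advance accelerate \HFopt\ itself\\ on every smooth convex function?}
\end{center}
We show that they can. Our contributions are as follows.
\begin{itemize}
\item We give explicit deterministic schedules, built from the middle-thirds Cantor set, for which \HFopt\ converges at the rate $O(\exp(-\sqrt\alpha\,t/600))$ under $\alpha$-strong convexity and $O(1/t^2)$ under weak convexity (Theorems~\ref{thm:sc} and~\ref{thm:c}). Quadratic growth may replace strong convexity. The bounds hold at every point of the trajectory.
\item We show that one schedule can attain a constant multiple of a rate $\rho(\alpha)$ for all $\alpha$ simultaneously if and only if $\int_0^L\rho(\alpha)\alpha^{-3/2}\,\rmd\alpha<\infty$ (Theorem~\ref{thm:unknown}). Random schedules obey the same restriction.
\item We derandomize \RHGD. With Cantor resets and any stepsize $h\le1/\sqrt L$, its iterates satisfy the same bounds (Theorem~\ref{thm:disc}). This gives $O(\sqrt\kappa\log(1/\varepsilon))$ and $O(\sqrt{L/\varepsilon})$ iterations. In particular, \AGD\ remains optimal in order when each momentum coefficient is a predetermined $0$ or $1$.
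\item For random resets, we find the exact exponent of \RHF\ under the best constant refreshment rate, and we carry it over to \RHGD\ (Theorems~\ref{thm:rhf} and~\ref{thm:rhgd}).
\end{itemize}

\paragraph{Organization.} Section~\ref{sec:prelim} fixes notation and recalls earlier results. Section~\ref{sec:flow} introduces the Cantor schedules and states their guarantees for the exact flow, and Section~\ref{sec:disc} does so in discrete time. Section~\ref{sec:random} returns to random resets. Section~\ref{sec:concl} lists limitations and open problems. Further related work and all proofs are in the appendices.

\section{Preliminaries and reviews}\label{sec:prelim}

\subsection{Notations}
Throughout, $f\colon\R^d\to\R$ is convex and $L$-smooth, meaning that $\nabla f$ is $L$-Lipschitz in the Euclidean norm. It has a minimizer $x^*$, and $f^*=f(x^*)$. We say that $f$ is \emph{weakly convex} when nothing more is assumed. For $0<\alpha\le L$, we say that $f$ has \emph{$\alpha$-quadratic growth} if
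\[
f(x)-f^*\ge\tfrac\alpha2\operatorname{dist}(x,\arg\min f)^2\qquad\text{for all }x.
\]
Every $\alpha$-strongly convex function has this property. We write $\kappa=L/\alpha$ and fix a number $0<h\le1/\sqrt L$.

\subsection{Hamiltonian flow for optimization}
The Hamiltonian flow
\begin{equation}\label{eq:HF}
\dot X_t=Y_t,\qquad \dot Y_t=-\nabla f(X_t)\tag{\textsf{HF}}
\end{equation}
conserves the energy $f(X_t)+\frac12\|Y_t\|^2$. A \emph{schedule} is a sequence of positive times $\eta_0,\eta_1,\dots$ whose partial sums $T_k=\sum_{i<k}\eta_i$ tend to infinity.

\begin{algorithm}[H]
\caption{\HFopt\ with schedule $(\eta_k)$}
\begin{algorithmic}[1]
\State Start at $x_0\in\R^d$.
\For{$k=0,1,2,\dots$}
\State Follow \eqref{eq:HF} from $(x_k,0)$ for time $\eta_k$, and let $x_{k+1}$ be the final position.
\EndFor
\end{algorithmic}
\end{algorithm}

We call each pass through the loop a \emph{run}. From now on $X_t$ denotes the position after total integration time $t$, so that $x_k=X_{T_k}$. Conservation of energy gives $f(X_t)\le f(x_k)$ for all $t\ge T_k$.

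\begin{example}[Resonance]\label{ex}
For $f(x)=\frac12\omega^2x^2$ on $\R$, a run of duration $\eta$ multiplies $f$ by $\cos^2(\omega\eta)$. A constant schedule $\eta_k=\eta$ therefore makes no progress when $\omega=\pi/\eta$.
\end{example}

In \RHF, the reset times $T_k$ form a Poisson process of rate $\gamma$. \citet{fu2025} prove that the expected error of \RHF\ is $O(\exp(-\sqrt{\alpha/5}\,t))$ under strong convexity, and $O(1/t^2)$ under weak convexity with a decaying rate $\gamma(t)$. For \RHGD\ they prove expected errors $O((1+\sqrt\alpha h/6)^{-k})$ when $h\le1/(4\sqrt L)$, and $14\|x_0-x^*\|^2/(h^2(k+8)^2)$ when $h\le1/(7\sqrt L)$, respectively.

\section{Cantor schedules for the Hamiltonian flow}\label{sec:flow}

\subsection{Cantor blocks}
Define finite lists of integration times by concatenation:
\[
B_0=(h),\qquad B_{j+1}=(B_j,\ 3^jh,\ B_j).
\]
For example, $B_1=(h,h,h)$ and $B_2=(h,h,h,3h,h,h,h)$. The \emph{block} $B_j$ has total duration $\ell_j=3^jh$. Its resets occur at the endpoints of the intervals left after $j$ steps of the middle-thirds construction on $[0,\ell_j]$. Its middle entry is the \emph{central run}, which has duration
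\[
\tau_0=h,\qquad \tau_j=\ell_j/3\quad(j\ge1).
\]

For a run from $x$ to $x^+$, define its \emph{drop} and its \emph{depth} by
\[
\delta=f(x)-f(x^+),\qquad D=f(x)-\min\{f(p):p\text{ is visited during the run}\}.
\]
Resonance is the situation $\delta\ll D$: the particle has visited low ground but is stopped high up. Our main lemma says that the rest of a block always recovers a fixed fraction of the missed progress.

\begin{lemma}[Depth is recovered]\label{lem:key}
Execute $B_j$ from any point. Let $\delta$ and $D$ be the drop and depth of its central run, and let $\Delta'$ be the sum of the drops of all its other runs. Then
\[
D\le3\delta+500\,\Delta'.
\]
\end{lemma}

The constants do not depend on $j$, which is why the rates below have no logarithmic factors. The proof is in Appendix~\ref{app:key}.

\subsection{Accelerated convergence rates}

\subsubsection{For strongly convex functions}
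Let $j(\alpha)$ be the least $j\ge0$ with $\ell_j\ge1/(12\sqrt\alpha)$. Let $\mathcal S_\alpha$ be the schedule that repeats $B_{j(\alpha)}$ forever.

\begin{theorem}\label{thm:sc}
Assume $f$ is convex and $L$-smooth with $\alpha$-quadratic growth. For every $x_0$ and every $t\ge0$, \HFopt\ with schedule $\mathcal S_\alpha$ satisfies
\[
f(X_t)-f^*\le2\exp\Big(-\frac{\sqrt\alpha\,t}{600}\Big)\,(f(x_0)-f^*).
\]
\end{theorem}

The exponent has the same order as for \RHF\ and for the accelerated gradient flow. The constant $L$ enters only through the length $h$ of the shortest runs. See Appendix~\ref{app:sc} for the proof.

\subsubsection{For weakly convex functions}
Let $N=20000$. Let $\mathcal S_0$ be the schedule made of $N$ copies of $B_0$, then $N$ copies of $B_1$, then $N$ copies of $B_2$, and so on.

\begin{theorem}\label{thm:c}
There is an absolute constant $C_0$ with the following property. Assume $f$ is convex and $L$-smooth. For every $x_0$ and every $t>0$, \HFopt\ with schedule $\mathcal S_0$ satisfies
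\[
f(X_t)-f^*\le\frac{C_0\|x_0-x^*\|^2}{t^2}.
\]
\end{theorem}

The schedule depends only on $h$. It uses neither the horizon nor the distance to $x^*$, and the level sets of $f$ may be unbounded. See Appendix~\ref{app:c} for the proof.

\subsubsection{For an unknown strong convexity constant}
One would like a single schedule that works for every $\alpha$. The next theorem describes what this costs. Its two parts are proved in Appendices~\ref{app:unknown} and~\ref{app:lower}.

\begin{theorem}\label{thm:unknown}
Let $\rho\colon(0,L]\to(0,\infty)$ be nondecreasing, and set $I=\int_0^L\rho(\alpha)\alpha^{-3/2}\,\rmd\alpha$.
\begin{enumerate}
\item Suppose $I<\infty$. Then there are $c>0$ and a deterministic schedule, both depending only on $\rho$ and $L$, such that
\[
f(X_t)-f^*\le2\exp(-c\rho(\alpha)t)\,(f(x_0)-f^*)
\]
for all $\alpha\in(0,L]$, all convex $L$-smooth $f$ with $\alpha$-quadratic growth, all $x_0$ and all $t\ge0$.
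\item Suppose $I=\infty$. Take any $c>0$ and any deterministic or random schedule that does not depend on $f$. Then there is $\alpha\in(0,L]$ such that, for $f(x)=\frac\alpha2x^2$ and $x_0=1$,
\[
\sup_{t\ge0}\ \exp(c\rho(\alpha)t)\,\E[f(X_t)]=\infty .
\]
\end{enumerate}
\end{theorem}

For example, a multiple of $\sqrt\alpha/(1+\log\kappa)^p$ is attainable without knowing $\alpha$ exactly when $p>1$. In this problem random schedules gain at most a constant factor over deterministic ones, and general convex functions cost at most a constant factor more than one-dimensional quadratics.

\section{Cantor Hamiltonian gradient descent}\label{sec:disc}

All the Cantor schedules above have entries that are multiples of $h$. They can therefore be used directly as reset patterns for an integrator with stepsize $h$. We call the result \emph{Cantor Hamiltonian gradient descent} (\CHGD).

\begin{algorithm}[H]
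\caption{\CHGD\ with reset times $T_1,T_2,\dots$}\label{alg}
\begin{algorithmic}[1]
\State Start at $x_0\in\R^d$ with $y_0=0$.
\For{$k=0,1,2,\dots$}
\State $w_k=x_k+hy_k$
\State $x_{k+1}=w_k-h^2\nabla f(w_k)$
\State $\tilde y_{k+1}=y_k-h\nabla f(x_{k+1})$ (option I), or $\tilde y_{k+1}=y_k-h\nabla f(w_k)$ (option II)
\State $y_{k+1}=0$ if $(k+1)h\in\{T_1,T_2,\dots\}$, and $y_{k+1}=\tilde y_{k+1}$ otherwise
\EndFor
\end{algorithmic}
\end{algorithm}

With option I, lines 3--5 are exactly those of \RHGD, which differs only in setting $y_{k+1}=0$ at random, with some probability $p_k$. Option II uses one gradient per iteration instead of two. It gives $w_k=x_k+\beta_k(x_k-x_{k-1})$ with $\beta_k\in\{0,1\}$, so it is \AGD\ with binary momentum.

\subsection{Accelerated convergence rates of \CHGD}

\begin{theorem}\label{thm:disc}
Assume $f$ is convex and $L$-smooth, and let $0<h\le1/\sqrt L$. With either option, from any $x_0$ and for all $k\ge1$, Algorithm~\ref{alg} has the following guarantees.
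\begin{enumerate}
\item If $f$ has $\alpha$-quadratic growth and the schedule is $\mathcal S_\alpha$, then
\[
f(x_k)-f^*\le2\exp\Big(-\frac{\sqrt\alpha\,hk}{600}\Big)(f(x_0)-f^*).
\]
\item If the schedule is $\mathcal S_0$, then $f(x_k)-f^*\le C_0\|x_0-x^*\|^2/(hk)^2$.
\item If $h=1/\sqrt L$, then part 1 of Theorem~\ref{thm:unknown} holds with $x_k$ in place of $X_t$ and $t=kh$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $h=1/\sqrt L$. In cases 1 and 2 respectively, $f(x_k)-f^*\le\varepsilon$ as soon as
\[
k\ge600\sqrt\kappa\,\log\frac{2(f(x_0)-f^*)}{\varepsilon},
\qquad
k\ge\sqrt{\frac{C_0L\|x_0-x^*\|^2}{\varepsilon}}.
\]
\end{corollary}

These counts have the optimal order for first-order methods \citep{nesterov2004}. Unlike the bounds for \RHGD, they hold with certainty and for the full range of stepsizes $h\le1/\sqrt L$.

\subsection{Discussion}

\paragraph{Proof sketch.} Convexity pulls the particle toward any low point $z$. If a run ends almost at rest, and $z$ is not too far away, then the run must reach at least about a third of the depth of $z$. Take $z$ to be the lowest point of the central run of $B_j$. The block contains four copies of $B_{j-2}$. Each has a central run of duration comparable to $\ell_j$, so each either makes a substantial drop or inherits about a third of the depth. By induction, each copy converts its depth into a drop. Four copies outweigh the factor three, so the constant does not deteriorate with $j$. At the finest scale, smoothness rules out resonance. The integrator obeys the same inequalities as the flow, so one proof covers both and no discretization error has to be estimated.

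\paragraph{The number of resets.} Random schedules halve the expected error with a bounded number of resets, whatever the value of $L$. Deterministic schedules cannot do this, so their dependence on $L$ is unavoidable. The following is proved in Appendix~\ref{app:resets}.

\begin{proposition}\label{prop}
Consider deterministic lists of integration times with which \HFopt\ halves $f-f^*$ for all $\alpha$-strongly convex $L$-smooth $f$ and all $x_0$.
\begin{enumerate}
\item The number $n$ of entries in such a list satisfies $\lceil5\sqrt n\,\rceil^{2n}>\kappa$.
\item For every $\theta>0$ there is such a list with $O_\theta(\kappa^\theta)$ entries and total duration $O_\theta(1/\sqrt\alpha)$.
\end{enumerate}
\end{proposition}

\section{Sharp constants for random resets}\label{sec:random}

When a guarantee in expectation is enough, the inequalities behind Theorem~\ref{thm:disc} also give much better constants than were known. Both theorems below are proved in Appendix~\ref{app:random}.

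\begin{theorem}\label{thm:rhf}
Let $r=\sqrt{\alpha/2}$. If $f$ is $\alpha$-strongly convex, then \RHF\ with $\gamma=3r$ satisfies
\[
\E[f(X_t)-f^*]\le\exp(-rt)\Big(f(x_0)-f^*+\frac\alpha2\|x_0-x^*\|^2\Big).
\]
No constant rate $\gamma>0$ gives a larger exponent. Indeed, for $f(x)=\frac\alpha2x^2$, $x_0=1$ and every $\gamma>0$, we have $\int_0^\infty\exp(rt)\,\E[f(X_t)]\,\rmd t=\infty$.
\end{theorem}

\begin{theorem}\label{thm:rhgd}
Assume $f$ is convex and $L$-smooth, and let $0<h\le1/\sqrt L$. Consider \RHGD\ with either option, where $y_{k+1}$ is reset independently with probability $p_k$.
\begin{enumerate}
\item Suppose $f$ is $\alpha$-strongly convex. Let $r=h\sqrt{\alpha/2}$ and $p_k=1-\frac1{(1+r)(1+2r)}$. Then
\[
\E[f(x_k)-f^*]\le(1+r)^{-k}\Big(f(x_0)-f^*+\frac\alpha2\|x_0-x^*\|^2\Big).
\]
\item Let $p_k=6/(k+6)$. Then for $k\ge1$,
\[
\E[f(x_k)-f^*]\le\frac{5\|x_0-x^*\|^2}{h^2k(k+5)}.
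\]
\end{enumerate}
\end{theorem}

At $h=1/\sqrt L$, this replaces the factor $24\sqrt\kappa+1$ in Corollary~1 of \citet{fu2025} by $\sqrt{2\kappa}+1$, and the constant $686$ in their Corollary~2 by $5$.

\section{Conclusion}\label{sec:concl}

Hamiltonian descent accelerates on all smooth convex functions with resets fixed in advance, both as a flow and as a first-order algorithm. What overcomes resonance is the repetition of runs on every time scale between $1/\sqrt L$ and $1/\sqrt\alpha$.

The deterministic constants are large. We have not optimized the factor $600$, and our proof gives $C_0\approx2.3\times10^7$. Both are much worse than the constants for random resets. The first is also worse than the constant for averaging, for which \citet{wang2026} need total time about $10\alpha^{-1/2}\log(1/\varepsilon)$. We make no claim about practical performance.

Two questions remain open. First, Proposition~\ref{prop} leaves a gap between $\log\kappa/\log\log\kappa$ and $\kappa^\theta$ resets, and we do not know whether branching schedules are necessary. Second, Theorem~\ref{thm:rhf} is sharp among Poisson clocks of constant rate, but we have not found the best exponent over all schedules.

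\appendix

\section{Related work}

\paragraph{Hamiltonian flow for optimization.} The closest work is \citet{wang2026}. The differential inequality \eqref{eq:virial} below is theirs, and they also analyze the integrator of option I. They apply the inequality to an averaged point. We apply it with a reference point taken from a different run, and the resulting induction over scales (Lemma~\ref{lem:key}) is the new ingredient. Our short-time estimate is a variant of one in \citet{fu2025}. \citet{teel2019} and \citet{scagliotti2020} study resets triggered by the state of the particle. For acceleration in the corresponding sampling problem, see \citet{mitra2026}.

\paragraph{Predetermined schedules.} Fractal stepsize sequences accelerate gradient descent fully on quadratics \citep{agarwal2021} and partially on convex functions \citep{altschuler2025}. That partial rate is the best possible for gradient descent \citep{jeong2026}. The heavy-ball method with predetermined nonnegative stepsizes and momenta in $[0,1)$ also cannot reach $O(1/k^2)$ \citep{ma2026}. In contrast, predetermined resets give the full rate. The recursion defining $B_j$ resembles these stepsize sequences and the W-cycle of multigrid methods.

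\paragraph{Restarts and friction.} Sharing time among geometrically spaced scales, as in Theorem~\ref{thm:unknown}, is an idea used by \citet{luby1993} and, for restarts of \AGD, by \citet{roulet2017}. The Lyapunov functions in Appendix~\ref{app:random} have the same form as those of \citet{fu2025}, with different coefficients. The value $3\sqrt{\alpha/2}$ appears as the friction coefficient for the damped flow in \citet{aujol2022}.

\section{Estimates for one run}

\subsection{One step of the integrator}
For a state $(x,y)$ and a reference point $z$, set
\[
F=f(x)-f(z),\qquad K=\tfrac12\|y\|^2,\qquad M=\frac{\langle x-z,y\rangle}{h},\qquad U=\frac{\|x-z\|^2}{2h^2}.
\]
Let $(x',y')$ be the result of lines 3--5 of Algorithm~\ref{alg}, before any reset. Primes denote the same four quantities at $(x',y')$. Put $v=(x'-x)/h$.

\begin{lemma}\label{lem:step}
With either option, for every $z$ and with $\mu=0$,
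\begin{align}
F'+\max\{K',\tfrac12\|v\|^2\}&\le F+K,\label{eq:E}\\
2F'+M'+\mu U'&\le F+2K+M,\label{eq:V}\\
F'+U'&\le K+M+U.\label{eq:F}
\end{align}
If $f$ is $\alpha$-strongly convex and $z=x^*$, then \eqref{eq:V} also holds with $\mu=\alpha h^2$.
\end{lemma}

\begin{proof}
Take $\alpha=0$ in the weakly convex case. Let $w=x+hy$, $g=\nabla f(w)$ and $g'=\nabla f(x')$, so that $v=y-hg$. Since $h^2L\le1$, we have $f(x')\le f(w)-\frac{h^2}2\|g\|^2$. Combining this with convexity at $w$ gives
\begin{equation}\label{eq:G}
F'+\frac\alpha2\|w-z\|^2\le\langle g,x'-z\rangle+\frac{h^2}2\|g\|^2=\frac{\|w-z\|^2-\|x'-z\|^2}{2h^2}.
\end{equation}
Since $\|w-z\|^2/(2h^2)=K+M+U$, this proves \eqref{eq:F}. Applying \eqref{eq:G} with reference point $x$ gives $f(x')+\frac12\|v\|^2\le f(x)+K$. This proves \eqref{eq:E} for option II, where $y'=v$.

For option I, cocoercivity of $\nabla f$ gives
\[
h^2\langle g-g',g\rangle=\langle g-g',w-x'\rangle\ge\tfrac1L\|g-g'\|^2\ge h^2\|g-g'\|^2,
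\]
and so $\langle g,g'\rangle\ge\|g'\|^2$. By convexity at $x'$,
\[
(F'+K')-(F+K)\le\langle g',hy-h^2g\rangle-h\langle g',y\rangle+\tfrac{h^2}2\|g'\|^2\le0 .
\]
This completes \eqref{eq:E}.

For \eqref{eq:V}, we use the identity
\[
\tfrac1h\langle y-y',x'-z\rangle=M-M'+\langle y,v\rangle .
\]
In option I the left side is $\langle g',x'-z\rangle\ge F'+\mu U'$. In option II it is $\langle g,x'-z\rangle$, which is at least $F'+\mu U'-\frac12\|y-v\|^2$ by \eqref{eq:G}. Here we used that $\|x'-z\|\le\|w-z\|$ when $z=x^*$, again by \eqref{eq:G}. In both cases
\[
F'+\mu U'\le M-M'+K+\tfrac12\|v\|^2 .
\]
Bounding $\frac12\|v\|^2$ by $F+K-F'$ gives \eqref{eq:V}.
\end{proof}

\subsection{Inequalities common to the flow and the integrator}
From here on, a run of duration $\eta=nh$ means either the exact flow for time $\eta$ or $n$ steps of the integrator, started from rest. In the second case the visited points are the iterates, at times $0,h,\dots,nh$.

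\begin{lemma}\label{lem:run}
Consider a run of duration $\eta$ from $x$ to $x^+$, with drop $\delta$ and depth $D$.
\begin{enumerate}
\item[(a)] Every visited point $p$ has $f(p)\le f(x)$. The points visited at times $s$ and $t$ are at distance at most $|t-s|\sqrt{2D}$.
\item[(b)] For every $z$, $\;f(x)-f(z)\le3D+\sqrt{2\delta}\,\|x^+-z\|/\eta$.
\item[(c)] $\frac12\|x^+-x^*\|^2+\frac{\eta^2}2(f(x)-f^*)\le\frac12\|x-x^*\|^2+2\eta^2D$.
\item[(d)] If $\eta=h$, then $D\le3\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $G=f(x)-f(z)$.

\emph{The flow.} Conservation of energy gives $\frac12\|Y_t\|^2=f(x)-f(X_t)\le D$ and $\frac12\|Y_\eta\|^2=\delta$. This proves (a). By convexity,
\begin{equation}\label{eq:virial}
\frac{\rmd}{\rmd t}\langle X_t-z,Y_t\rangle\le\|Y_t\|^2+f(z)-f(X_t)=\frac32\|Y_t\|^2-G\le3D-G .
\end{equation}
Hence $\langle X_t-z,Y_t\rangle\le t(3D-G)$. Taking $t=\eta$ and applying Cauchy--Schwarz gives (b). Integrating over $t\in[0,\eta]$ with $z=x^*$ gives (c).

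For (d), let $W=\sup_{0<t\le h}\|Y_t\|/t$, which is finite. Then $\|X_t-x\|\le Wt^2/2$, so for $t\le h$,
\[
\|Y_t+t\nabla f(x)\|\le LWt^3/6\le Wt/6 .
\]
It follows first that $\|\nabla f(x)\|\ge5W/6$, and then that $\|Y_h\|\ge2hW/3$. Thus $D\le h^2W^2/2\le\frac94\delta$.

\emph{The integrator.} Index the quantities of Lemma~\ref{lem:step} by the step $k$ within the run, so that $F_0=G$ and $K_0=M_0=0$. By \eqref{eq:E}, we have $F_k+K_k\le G$. By the definition of depth, $F_k\ge G-D$. Hence $K_k\le D$ and $K_n\le\delta$. By \eqref{eq:E} again, every step has $\frac12\|v\|^2\le D$. This proves (a).

By \eqref{eq:V},
\[
M_{k+1}-M_k\le(F_k+K_k)+K_k-2F_{k+1}\le3D-G .
\]
So $M_k\le k(3D-G)$, and $k=n$ gives (b). By \eqref{eq:F}, we have $U_{k+1}-U_k\le k(3D-G)+2D-G$. Summing with $z=x^*$, so that $G\ge0$, gives
\[
U_n-U_0\le\frac{3n^2+n}2D-\frac{n^2+n}2G\le n^2\Big(2D-\frac G2\Big),
\]
which is (c). Finally, a run of one step has $D=\delta$, which gives (d).
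\end{proof}

\section{Convergence analysis of the Cantor schedules}

This appendix uses only Lemma~\ref{lem:run}, so every argument applies to both \HFopt\ and \CHGD. In particular, the proofs of Theorems~\ref{thm:sc}, \ref{thm:c} and~\ref{thm:unknown}(1) also prove the three parts of Theorem~\ref{thm:disc}. By Lemma~\ref{lem:run}(a), all drops are nonnegative, and $f$ never exceeds its value at an earlier reset. For a block we write $\Delta=\delta+\Delta'$ for its total drop.

\subsection{Proof of Lemma~\ref{lem:key}}\label{app:key}

We use induction on $j$. For $j\le1$ the central run has duration $h$, so Lemma~\ref{lem:run}(d) applies. Let $j\ge2$, and suppose for contradiction that
\[
D>3\delta+500\Delta' .
\]

Every other run of $B_j$ is the central run of a smaller block that lies inside one of the two copies of $B_{j-1}$. By induction, its depth is at most $500\Delta'<D$. Lemma~\ref{lem:run}(a) then shows that the particle moves at speed at most $\sqrt{2D}$ throughout $B_j$.

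Let $z$ be a lowest point of the central run. The block contains four disjoint copies of $B_{j-2}$, and one of them has total drop at most $\Delta'/4$. Let the central run of that copy go from $p$ to $p^+$, with drop $\delta_1$ and depth $D_1$. Let $\Delta_1'$ be the total drop of the other runs of that copy. By this choice and by induction,
\begin{equation}\label{eq:ind}
\delta_1+\Delta_1'\le\Delta'/4,\qquad D_1\le3\delta_1+500\Delta_1'.
\end{equation}

We next bound the distance from $p^+$ to $z$. Measure time in units of $\ell_j/27$. The point $z$ is visited during $[9,18]$, and the four copies occupy $[0,3]$, $[6,9]$, $[18,21]$ and $[24,27]$. If $j\ge3$, then $\tau_{j-2}$ is one unit and $p^+$ is visited at time $2$, $8$, $20$ or $26$. If $j=2$, then $\tau_{j-2}$ is three units. In both cases the visits to $p^+$ and $z$ are at most $17\tau_{j-2}$ apart, so
\[
\|p^+-z\|\le17\,\tau_{j-2}\sqrt{2D}.
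\]

The values of $f$ at any two resets in the block differ by at most $\Delta$. Hence $f(p)-f(z)\ge D-\delta-\Delta'$. Apply Lemma~\ref{lem:run}(b) to the run from $p$, and then use Young's inequality and \eqref{eq:ind}:
\begin{align*}
D-\delta-\Delta'&\le3D_1+34\sqrt{\delta_1D}\\
&\le9\delta_1+1500\Delta_1'+\tfrac15D+1445\,\delta_1\\
&\le\tfrac15D+1500(\delta_1+\Delta_1')\;\le\;\tfrac15D+375\Delta'.
\end{align*}
Thus $D\le\frac54\delta+470\Delta'$, which contradicts our supposition. \qed

\subsection{Proof of Theorem~\ref{thm:sc}}\label{app:sc}

Execute $B_j$ from a point with error $F=f(x)-f^*$, and put $s=\sqrt\alpha\,\ell_j$. The central run starts with error at least $F-\Delta'$. By quadratic growth, it ends within distance $\sqrt{2F/\alpha}$ of some minimizer $z$. Using $\tau_j\ge\ell_j/3$, Lemmas~\ref{lem:run}(b) and~\ref{lem:key} give
\[
F-\Delta'\le3D+\frac6s\sqrt{\delta F}\le9\delta+1500\Delta'+\frac F3+\frac{27\delta}{s^2}.
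\]
Therefore
\begin{equation}\label{eq:contr}
\tfrac23F\le1501\,\Delta'+(9+27/s^2)\,\delta .
\end{equation}

Now take $j=j(\alpha)$. If $j\ge1$, then $\frac1{12}\le s<\frac14$. If $j=0$, then $\frac1{12}\le s\le1$ and $\Delta'=0$. Multiplying \eqref{eq:contr} by $3s/2$ gives, in both cases, $sF\le563\Delta'+500\delta\le600\Delta$. So the error $F^+$ at the end of the block satisfies
\begin{equation}\label{eq:block}
F^+\le\exp(-\sqrt\alpha\,\ell_j/600)\,F,\qquad\text{where }j=j(\alpha)\text{ and }\sqrt\alpha\,\ell_j\le1 .
\end{equation}
At least $t/\ell_j-1$ blocks are complete at time $t$, and $\exp(1/600)\le2$. \qed

\subsection{Proof of Theorem~\ref{thm:c}}\label{app:c}

Let $F=f(x)-f^*$ and $u=\frac12\|x-x^*\|^2$ at the start of a block $B_j$, and let $F^+,u^+$ be their values at its end. We claim that
\begin{equation}\label{eq:fejer}
u^++\tfrac12\tau_j^2F^+\le u+c_j\tau_j^2(F-F^+),\qquad c_0=6,\quad c_j=1250\ \ (j\ge1).
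\end{equation}

To see this, sum Lemma~\ref{lem:run}(c) over the runs of the block. On the left, keep the term $\frac{\eta^2}2(f(x)-f^*)$ only for the central run, where it is at least $\frac12\tau_j^2F^+$. It remains to bound the sum of $2\eta^2D$ over all runs. Each run is the central run of exactly one copy of some $B_i$ with $i\le j$, and the copies of a given $B_i$ are disjoint. By Lemma~\ref{lem:key}, the depths of the runs at level $i$ therefore sum to at most $500\Delta$. At level $0$ they sum to at most $3\Delta$. So the total is at most
\[
2\Big(3h^2+500\sum_{i=1}^j\tau_i^2\Big)\Delta .
\]
This equals $6h^2\Delta$ for $j=0$. For $j\ge1$ it is at most $1131\tau_j^2\Delta$, because $\sum_{i=1}^j\tau_i^2\le\frac98\tau_j^2$. This proves \eqref{eq:fejer}.

Define a weight $A$ that starts at $6h^2$ and increases by $\tau_j^2/2$ after each block $B_j$ of $\mathcal S_0$. Before any block $B_j$ with $j\ge1$,
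\[
A\ge\frac N2\sum_{i<j}\tau_i^2\ge\frac N{16}\tau_j^2=1250\,\tau_j^2 .
\]
Thus $A\ge c_j\tau_j^2$ before every block, and \eqref{eq:fejer} gives
\[
u^++(A+\tfrac12\tau_j^2)F^+\le u+AF .
\]
By smoothness, the initial value of $u+AF$ is at most $\frac72\|x_0-x^*\|^2$. So at any time $t$ the error is at most $\frac72\|x_0-x^*\|^2/A$, where $A$ is the weight at the start of the current block.

During the $i$-th copy of $B_0$ we have $t\le ih$ and $A\ge ih^2/2$, so $t^2/A\le2N$. During a copy of $B_j$ with $j\ge1$ we have $t\le\frac32N\ell_j=\frac92N\tau_j$, so $t^2/A\le324N$. The theorem follows with $C_0=1134N$. \qed

\subsection{Proof of Theorem~\ref{thm:unknown}, part 1}\label{app:unknown}

Take $h=1/\sqrt L$ and $a_j=L/(144\cdot9^j)$. Then $j(\alpha)=0$ on $[a_0,L]$, and $j(\alpha)=j$ on $[a_j,a_{j-1})$ for $j\ge1$. Define
\[
b_j=\sup\{\rho(\alpha)/\sqrt\alpha:\ j(\alpha)=j\}.
\]
The number $b_0$ is finite. For $j\ge1$, monotonicity of $\rho$ gives
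\[
b_j\le\frac{3\rho(a_{j-1})}{\sqrt{a_{j-1}}}\le\frac94\int_{a_{j-1}}^{9a_{j-1}}\rho(\alpha)\alpha^{-3/2}\,\rmd\alpha .
\]
Hence $S=\sum_jb_j\le b_0+\frac94I<\infty$. Put $q_j=3^{-j}b_j/S\le1$.

The schedule proceeds in rounds $n=1,2,\dots$. In round $n$, execute one copy of $B_j$ for each of the finitely many $j$ with $\lfloor nq_j\rfloor>\lfloor(n-1)q_j\rfloor$. After $n$ rounds, $B_j$ has been executed $\lfloor nq_j\rfloor$ times, and the elapsed time is at most $\sum_jnq_j\ell_j=nh$.

If time $t$ falls in round $n$, then $n\ge t/h$. So the number of complete copies of $B_j$ is at least
\[
q_jt/h-2=\frac{b_jt}{S\ell_j}-2 .
\]
Apply \eqref{eq:block} to the copies of $B_{j(\alpha)}$, and recall that the other blocks do not increase $f$. Since $\sqrt\alpha\,b_{j(\alpha)}\ge\rho(\alpha)$ and $\exp(2/600)\le2$, the claim holds with $c=1/(600S)$. \qed

\section{Limits of predetermined schedules}

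\subsection{Proof of Theorem~\ref{thm:unknown}, part 2}\label{app:lower}

The identity $\sum_{n\in\mathbb Z}(s+n\pi)^{-2}=\sin^{-2}s$ and the substitution $u=\tan s$ give
\[
\int_0^\infty\frac{-\log\cos^2s}{s^2}\,\rmd s=\int_0^{\pi/2}\frac{-\log\cos^2s}{\sin^2s}\,\rmd s=\int_0^\infty\frac{\log(1+u^2)}{u^2}\,\rmd u=\pi .
\]

The resets cut $[0,t]$ into pieces of lengths $s_i$ with $\sum_is_i=t$. For $f(x)=\frac12\omega^2x^2$, Example~\ref{ex} gives $f(X_t)/f(x_0)=\prod_i\cos^2(\omega s_i)$. Define
\[
\phi_t(\omega)=\frac1t\,\E\Big[\sum_i-\log\cos^2(\omega s_i)\Big]\in[0,\infty].
\]
The schedule does not depend on $\omega$. Tonelli's theorem and the integral above therefore give
\[
\int_0^\infty\phi_t(\omega)\,\omega^{-2}\,\rmd\omega=\pi\qquad\text{for every }t>0 .
\]

Suppose the supremum in the theorem is finite for every $\alpha=\omega^2\in(0,L]$. By Jensen's inequality, $\phi_t(\omega)\ge-\frac1t\log(\E[f(X_t)]/f(x_0))$. Hence $\liminf_{t\to\infty}\phi_t(\omega)\ge c\rho(\omega^2)$. Fatou's lemma now yields
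\[
cI=2\int_0^{\sqrt L}c\rho(\omega^2)\,\omega^{-2}\,\rmd\omega\le2\pi ,
\]
which contradicts $I=\infty$. \qed

\subsection{Proof of Proposition~\ref{prop}}\label{app:resets}

\emph{Part 1.} Let the list be $\eta_1,\dots,\eta_n$, and put $Q=\lceil5\sqrt n\,\rceil$. By Dirichlet's simultaneous approximation theorem, there is an integer $1\le q\le Q^n$ such that every $q\sqrt\alpha\,\eta_i$ lies within $\pi/Q$ of $\pi\mathbb Z$. For $\omega=q\sqrt\alpha$ we get
\[
\prod_i\cos^2(\omega\eta_i)\ge1-n\pi^2/Q^2>\tfrac12 .
\]
So the list fails to halve $\frac12\omega^2x^2$. This forces $\omega^2>L$, and hence $Q^{2n}>\kappa$.

\emph{Part 2.} Take $h=1/\sqrt L$ and an integer $b\ge3$. Keep $B_0$ and $B_1$. For $j\ge1$, set $B_{j+1}=(B_j,(b-2)\ell_j,B_j)$, where now $\ell_j=3b^{j-1}h$. Every central run still occupies at least a third of its block.

The proof in Appendix~\ref{app:key} goes through with $17$ replaced by $3b^2$ and $500$ replaced by $C=16b^4$. Indeed, the two numerical facts it needs are $9+5(3b^2)^2\le3C$ and $\frac54(1+\frac34C)\le C$, and both hold. Then \eqref{eq:contr} holds with $3C+1$ in place of $1501$.

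Choose the least $j$ with $s=\sqrt\alpha\,\ell_j\ge1$. Then $s\le b$ and $\Delta\ge F/(5C)$, so $5C$ copies of $B_j$ halve the error. Their total duration is at most $5Cb/\sqrt\alpha$. Each copy has $2^{j+1}-1\le8\kappa^{1/(2\log_2b)}$ runs. Taking $b$ large in terms of $\theta$ finishes the proof. \qed

\section{Convergence analysis of random resets}\label{app:random}

\subsection{Proof of Theorem~\ref{thm:rhf}}

\emph{Upper bound.} Write $\xi=x-x^*$, recall that $\alpha=2r^2$, and define
\[
\mathcal V(x,y)=f(x)-f^*+\tfrac12\|y\|^2+r\langle\xi,y\rangle+r^2\|\xi\|^2\;\ge\;f(x)-f^* .
\]
The generator of \RHF\ with $\gamma=3r$ maps $\mathcal V$ to
\[
r\|y\|^2-r\langle\nabla f(x),\xi\rangle+2r^2\langle\xi,y\rangle-3r\Big(\tfrac12\|y\|^2+r\langle\xi,y\rangle\Big).
\]
Strong convexity gives $\langle\nabla f(x),\xi\rangle\ge f(x)-f^*+r^2\|\xi\|^2$, so this expression is at most $-r\mathcal V$. The energy never increases, so the process stays in a compact set and Dynkin's formula applies. Hence $\E[\mathcal V(X_t,Y_t)]\le\exp(-rt)\,\mathcal V(x_0,0)$.

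\emph{Sharpness.} Let $g(t)=\E[X_t^2]$ and $\psi(t)=\exp(-\gamma t)\cos^2(\sqrt\alpha\,t)$. Conditioning on the first reset gives
\[
g(t)=\psi(t)+\gamma\int_0^t\psi(s)\,g(t-s)\,\rmd s .
\]
So $G=\int_0^\infty\exp(rt)g(t)\,\rmd t$ and $J=\int_0^\infty\exp(rt)\psi(t)\,\rmd t>0$ satisfy $G=J+\gamma JG$. If $G$ were finite, we would have $q=\gamma-r>0$ and $\gamma J<1$. But for $q>0$,
\[
J=\frac{q^2+2\alpha}{q(q^2+4\alpha)},\qquad \gamma J-1=\frac{r(q-2r)^2}{q(q^2+4\alpha)}\ge0 .
\]
Hence $G=\infty$. \qed

\subsection{Proof of Theorem~\ref{thm:rhgd}}

Apply Lemma~\ref{lem:step} with $z=x^*$. Conditionally on the state at step $k$, the expectations of $F,K,M,U$ at step $k+1$ are
\[
F',\qquad(1-p_k)K',\qquad(1-p_k)M',\qquad U'.
\]
We also use $|M|\le2\sqrt{KU}$.

\emph{Part 1.} Here $\mu=\alpha h^2=2r^2$. Let $P=(1+r)(1+2r)$, so that $1-p_k=1/P$. Define
\[
\mathcal V=(1+2r)F+PK+r(1+2r)M+2r^2U .
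\]
Since $(1+2r)^2\le2P$, we have $\mathcal V\ge(1+2r)F$. Add \eqref{eq:E}, \eqref{eq:V} and \eqref{eq:F} with weights $1+r$, $r$ and $2r^2$. This gives
\[
PF'+(1+r)K'+rM'+2r^2(1+r)U'\le\mathcal V .
\]
The left side is exactly $1+r$ times the conditional expectation of the next value of $\mathcal V$. Thus $(1+2r)\E[F_k]\le(1+r)^{-k}\mathcal V_0$. Finally,
\[
\frac{\mathcal V_0}{1+2r}\le F_0+2r^2U_0=F_0+\frac\alpha2\|x_0-x^*\|^2 .
\]

\emph{Part 2.} Here $\mu=0$ and $1-p_k=k/(k+6)$. Define
\[
\mathcal V_k=k(k+5)F+(k+2)(k+5)K+2(k+5)M+10U .
\]
Since $4(k+5)\le10(k+2)$, we have $\mathcal V_k\ge k(k+5)F$. Add \eqref{eq:E}, \eqref{eq:V} and \eqref{eq:F} with weights $k(k+3)$, $2k$ and $10$. This gives
\[
(k+2)(k+5)F'+k(k+3)K'+2kM'+10U'\le\mathcal V_k .
\]
The left side equals the conditional expectation of $\mathcal V_{k+1}$ plus $4F'\ge0$. Hence
\[
k(k+5)\,\E[F_k]\le\mathcal V_0=10U_0=5\|x_0-x^*\|^2/h^2 ,
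\]
which is the claimed bound. \qed

\end{document}
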